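\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\M}{\mathsf{M}}
\newcommand{\LL}{\widetilde{L}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\begin{document}

\title{The sharp range of stability of the ground state of a pressureless model of collective behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\p_t\rho+\div(\rho v)=0$, $\rho v_t+\rho v\cdot\na v-\Delta v=-\rho\na(-\Delta)^{-1}\rho$ on $\T^d$. We prove that the ground state $(\rho,v)=(1,0)$ is asymptotically stable under perturbations $(\rho_0-1,\rho_0v_0)$ that are small in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$, for every $d\geq1$ and every $p\in[1,\infty)$. For $d\geq2$ this range is sharp: the ground state is unstable for $p=\infty$. It is also unstable in $L^\infty$. Namely, a fluid at rest with a smooth density that is uniformly as close to $1$ as we please can develop an arbitrarily large density.
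\end{abstract}
\maketitle

\section{Introduction}

This note concerns a viscous, pressureless gas whose particles repel one another,
\begin{equation}\label{sys}
\begin{split}
\p_t\rho+\div(\rho v)&=0,\\
\p_t(\rho v)+\div(\rho v\otimes v)-\Delta v&=-\rho\na K\rho\qquad\text{in }[0,\infty)\times\T^d,
\end{split}
\end{equation}
where $\T^d=\R^d/(2\pi\Z)^d$ and $K=(-\Delta)^{-1}$ acts on the mean-free part of a function. We denote the mean of $f$ by $\{f\}$, normalise $\{\rho\}=1$, and write
\[
a:=\rho-1,\qquad m:=\rho v,\qquad E:=-\na Ka .
\]

Mucha and O\.za\'nski \cite{MO} studied \eqref{sys} as a model of collective behaviour. They constructed a unique global solution for $(a_0,v_0)$ small in $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$, when $d\geq3$ and $p\in(\min(d/2,2),d)$. Their densities thus have more than one derivative. We know of no later improvement of this result, but two neighbouring theories suggest how far it might extend.

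The first is the theory of flows with pressure. The compressible Navier--Stokes system is locally well-posed in the above spaces for $p<2d$ \cite{D14}, and ill-posed for $p\geq2d$ \cite{CMZ,IO}. Global results in the range $p<2d$ were obtained recently in \cite{GSY,CG}, for $d\leq4$ and under additional low-frequency conditions; see \cite{ChD} for the Navier--Stokes--Poisson system. The second is the theory of pressureless flows with $K=0$. There the density needs no regularity at all: it remains bounded for all time if it is initially close to $1$ in $L^\infty$ and the velocity is small \cite{DMT}, and even large variations are allowed \cite{D24,WWX}.

The force in \eqref{sys} is repulsive, and the energy decreases,
\begin{equation}\label{energy}
\frac12\frac{\d}{\d t}\int\left(\rho|v|^2+|E|^2\right)+\int|\na v|^2=0 .
\end{equation}
At high frequencies the linearized density follows the semigroup $e^{-tK}$. This is bounded on $L^\infty$ uniformly in $t$, since $1-e^{-1/|\xi|^2}$ is the Fourier transform of an integrable function. One might therefore expect stability in $L^\infty$, as for $K=0$. We show that stability extends past $p=2d$ to every finite $p$, and that it fails both for $p=\infty$ and in $L^\infty$.

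\begin{thm}[Main result]\label{thm_main}
Given $d\geq1$ and $p\in[1,\infty)$ there exist $\epsilon_0,C>0$ with the following property. If $a_0,m_0$ have mean zero and
\[
\epsilon:=\|a_0\|_{B^{d/p}_{p,1}}+\|m_0\|_{B^{d/p-1}_{p,1}}\leq\epsilon_0,
\]
then \eqref{sys} has a global solution with $(a,m)\in C_b([0,\infty);B^{d/p}_{p,1}\times B^{d/p-1}_{p,1})$, $(a,m)|_{t=0}=(a_0,m_0)$ and
\[
\|a\|_{L^\infty B^{d/p}_{p,1}\cap L^1B^{d/p-2}_{p,1}}+\|m\|_{L^\infty B^{d/p-1}_{p,1}}+\|m_t\|_{L^1B^{d/p-1}_{p,1}}+\|v\|_{L^2B^{d/p}_{p,1}\cap L^1B^{d/p+1}_{p,1}}\leq C\epsilon ,
\]
where the time interval is $(0,\infty)$. It is unique among solutions with $\rho\in L^\infty_{loc}B^{d/p}_{p,1}$ and $v\in L^2_{loc}B^{d/p}_{p,1}\cap L^1_{loc}B^{d/p+1}_{p,1}$. Moreover
\[
\|a(t)\|_{B^{d/p}_{p,1}}+\|m(t)\|_{B^{d/p-1}_{p,1}}\to0\qquad\text{as }t\to\infty .
\]
\end{thm}

If $d\geq2$ and $p<2d$, then multiplication by $\rho^{\pm1}$ is bounded on $B^{d/p-1}_{p,1}$. In that range the hypothesis on $m_0$ is equivalent to the same hypothesis on $v_0$, and $v_t=\rho^{-1}\Delta v-v\cdot\na v+E\in L^1B^{d/p-1}_{p,1}$. Hence Theorem~\ref{thm_main} contains the theorem of \cite{MO}. For $p\geq2d$ the two hypotheses differ, which is why there is no conflict with the ill-posedness phenomenon of \cite{CMZ,IO}. The condition $\{m_0\}=0$ can be arranged by a Galilean transformation.

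Taking $p$ large, we see that it suffices for $a_0$ to be small in a H\"older space $C^\theta$ and $v_0$ in $L^q$, for any $\theta>0$ and $q>d$. One cannot take $\theta=0$.

\begin{thm}[Instability at the endpoint]\label{thm_inst}
Let $d\geq2$, and let $Y$ be either $B^0_{\infty,1}(\T^d)$ or $L^\infty(\T^d)$. For all $\epsilon\in(0,1/2]$ and $M\geq1$ there is $\rho_0\in C^\infty(\T^d)$ with $\{\rho_0\}=1$ and $\|\rho_0-1\|_Y\leq\epsilon$ such that the smooth solution of \eqref{sys} with data $(\rho_0,0)$ satisfies
\[
\|\rho(t)-1\|_Y>M
\]
at some time $t$ in its interval of existence.
\end{thm}

For $p\geq2d$ the products $a\Delta v$ and $aE$ cannot be estimated in $B^{d/p-1}_{p,1}$ by the product laws. To prove Theorem~\ref{thm_main} we write $aE$ as the divergence of the Maxwell stress. We avoid the first product by estimating the momentum equation at two other levels of regularity, in conservative form below the critical level and in non-conservative form above it, and then interpolating. The momentum was used as the low-frequency unknown in \cite{GSY,CG}. We also use an effective velocity in the spirit of \cite{Ha}, a dyadic splitting of the data as in \cite{HK,WWX}, and Lagrangian coordinates for uniqueness, as in \cite{D14,MO}.

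The mechanism behind Theorem~\ref{thm_inst} is as follows. An oscillation of the density with amplitude $\alpha$ and wavelength $\lambda$ relaxes at the rate $\lambda^2$ and carries a stress of size $\alpha^2\lambda^2$. If it is spread over $n$ dyadic annuli, it strains the origin at the rate $n\alpha^2\lambda^2$. For $n\gg\alpha^{-2}$ the strain acts long before the oscillation relaxes, and we show that its history can essentially be prescribed. We use it to flatten whatever lies near the origin and to bring in a fresh small perturbation from far away. Each fresh perturbation compresses the particle at the origin by a fixed factor. The accumulation of strain over many annuli is familiar from the Euler equations \cite{BC,BL,EJ}, and a logarithmic loss caused by a quadratic stress appears in \cite{W}.

Our proof of Theorem~\ref{thm_inst} is by contradiction and gives no estimate of $t$. We do not know whether the solutions in question are global, nor whether $\|\rho\|_\infty$ can become large when $a_0$ is small in $B^0_{\infty,1}$.

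Section~\ref{sec_prelim} collects the tools, and Section~\ref{sec_main} proves Theorem~\ref{thm_main}. In Section~\ref{sec_strain} we construct the strain, and in Section~\ref{sec_inst} we prove Theorem~\ref{thm_inst}.

\section{Preliminaries}\label{sec_prelim}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\dot f:=f_t+v\cdot\na f$, and $\Delta_j$, $j\in\Z$, for the homogeneous Littlewood--Paley blocks, with a radial symbol, on $\T^d$ or $\R^d$. On the torus we set $s:=d/p$, $B^\sigma:=B^\sigma_{p,1}$, and
\[
\|f\|_{B^\sigma}:=|\{f\}|+\sum_j2^{j\sigma}\|\Delta_jf\|_p,\qquad
\|f\|_{\LL^rB^\sigma}:=\|\{f\}\|_{L^r}+\sum_j2^{j\sigma}\|\Delta_jf\|_{L^rL^p}.
\]
Thus $\LL^rB^\sigma\subset L^rB^\sigma$, with equality for $r=1$, and $B^s\subset L^\infty$. We use the following facts from \cite[Chapters 2 and 3]{BCD}, whose proofs apply on $\T^d$. For $0<\sigma\leq s$ and $1/r=1/r_1+1/r_2$,
\begin{equation}\label{prod}
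\|fg\|_{B^\sigma}\lec\|f\|_{B^s}\|g\|_{B^\sigma},\qquad\|fg\|_{\LL^rB^\sigma}\lec\|f\|_{\LL^{r_1}B^s}\|g\|_{\LL^{r_2}B^\sigma}.
\end{equation}
If $\{f\}=0$, $\sigma\in\R$ and $1\leq r_1\leq r\leq\infty$, then
\begin{equation}\label{heat}
\|f\|_{\LL^rB^{\sigma+2/r}}\lec\|f(0)\|_{B^\sigma}+\|f_t-\Delta f\|_{\LL^{r_1}B^{\sigma-2+2/r_1}},
\end{equation}
uniformly in the time interval. Finally,
\begin{equation}\label{comm}
\sum_j2^{js}\|[v\cdot\na,\Delta_j]f\|_p\lec\|\na v\|_{B^s}\|f\|_{B^s}.
\end{equation}

The Maxwell stress of a vector field $F$ is $\M(F):=F\otimes F-\frac12|F|^2I$. If $F$ is a gradient, then $F\div F=\div\M(F)$. Since $\div E=a$, we get
\begin{equation}\label{maxwell}
\rho E=E+\div\M(E).
\end{equation}

The next lemma combines transport with the weak damping produced by $K$. We set $\|f\|_{-1/2}:=\sup_j2^{-j/2}\|\Delta_jf\|_\infty$.

\begin{lemma}[Damped transport]\label{lem_damp}
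Let $\theta\in C_c^\infty(\R^d\setminus\{0\})$, $\theta_j:=\theta(2^{-j}D)$ and $p\in[1,\infty]$. Suppose that $f_t+\div(fv)+Kf=R$ on $\T^d$ or $\R^d$. Then
\[
\|\theta_jf(t)\|_p\lec e^{-c4^{-j}t}\|\theta_jf(0)\|_p+\int_0^te^{-c4^{-j}(t-\tau)}\left(\|\theta_jR\|_p+\|\na v\|_\infty N_j\right)\d\tau
\]
with $N_j=\|f\|_p$, where the implicit constant depends only on $d$, $\theta$ and a bound for $\|\na v\|_{L^1L^\infty}$. If $p=\infty$ we may also take $N_j=2^{j/2}\|f\|_{-1/2}$, or $N_j=2^j\|F\|_\infty$ for any $F$ with $\div F=f$.
\end{lemma}

\begin{proof}
Let $k$ be the kernel on $\R^d$ of $e^{-(t-\tau)K}\theta_j$, and put $\mu:=e^{-c4^{-j}(t-\tau)}$. Integration by parts in the Fourier integral gives $\int(1+2^j|x|)|\na^ik|\lec2^{ij}\mu$ for $i=0,1,2$. Similarly $\|k*g\|_p\lec\mu\|\theta_jg\|_p$. The function $\Theta(\tau):=k*f(\tau)$ satisfies
\[
\dot\Theta(x)=k*R(x)+\int\phi_x(y)f(y)\,\d y,\qquad\phi_x(y):=\na k(x-y)\cdot(v(x)-v(y)).
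\]
We have $|\phi_x(y)|\leq\|\na v\|_\infty|x-y||\na k(x-y)|$, which gives the first choice of $N_j$. The other two follow from $\|\phi_x\|_1+2^{-j}\|\na\phi_x\|_1\lec\mu\|\na v\|_\infty$. It remains to integrate along the flow of $v$, noting that $\Theta(t)=\theta_jf(t)$.
\end{proof}

Smooth data with $\rho_0>0$ generate a unique smooth solution of \eqref{sys} on a maximal interval $[0,T^*)$. This is classical \cite{Na}, the force being of lower order.

\begin{lemma}[Continuation]\label{lem_cont}
If $T^*<\infty$, then $v\notin L^1(0,T^*;W^{2,q})$ for every $q>d$. If moreover $d=2$, then $\rho$ is unbounded on $[0,T^*)\times\T^2$.
\end{lemma}

\begin{proof}
If $v\in L^1W^{2,q}$, then $\rho^{\pm1}$ are bounded and $\na\rho\in L^\infty L^q$. The maximum principle for $\dot v-\rho^{-1}\Delta v=E$ shows that $v$ is bounded. Hence $\rho$ is H\"older continuous in $(t,x)$, and the usual parabolic bootstrap bounds all derivatives up to $T^*$, a contradiction.

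Now let $d=2$ and let $\rho$ be bounded. Then $E$ and $v$ are bounded. Testing the momentum equation by $v_t$ gives $\na^2v\in L^2L^2$, and so $\na v\in L^4L^4$, as $\|\na v\|_4^2\lec\|v\|_\infty\|\na^2v\|_2$. Let $z:=\dot v-E$, so that $\rho z=\Delta v$. Following \cite{Ho}, we apply $\p_t+\div(v\,\cdot)$ and obtain
\[
\rho\dot z-\Delta z=\div(\na E+Q),\qquad|Q|\lec|\na v|^2 .
\]
Testing by $z$ gives $\na z\in L^2L^2$. Since $\int\rho z=0$, it follows that $z\in L^2L^4$. Thus $\Delta v\in L^2L^4$, contrary to the first part.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

We begin with the linear momentum equation
\begin{equation}\label{lin}
\p_t(\rho w)+\div(\rho w\otimes v)-\Delta w=f,\qquad\rho w|_{t=0}=q_0 .
\end{equation}

\begin{lemma}[Solution of the linear equation]\label{lem_lin}
There is $\delta=\delta(d,p)>0$ with the following property. Let $\rho=1+a$ and $v$ satisfy the continuity equation on $(0,T)$, with $\|a\|_{\LL^\infty B^s}+\|v\|_{\LL^2B^s}\leq\delta$. If $q_0\in B^{s-1}$ and $f\in L^1B^{s-1}$ have mean zero, then \eqref{lin} has a unique solution $w\in L^2B^s$, and, uniformly in $T$,
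\[
\|\rho w\|_{\LL^\infty B^{s-1}}+\|w\|_{\LL^2B^s}+\|w\|_{L^1B^{s+1}}\lec\|q_0\|_{B^{s-1}}+\|f\|_{L^1B^{s-1}} .
\]
\end{lemma}

\begin{proof}
Let $\eta:=\min(s,1)/2$ and $\sigma\in\{s-\eta,s\}$. By \eqref{prod}, multiplication by $\rho^{\pm1}$ is bounded on $B^\sigma$ and on $\LL^2B^\sigma$. The function $q:=\rho w$ has mean zero and satisfies
\[
q_t-\Delta q=f-\Delta(aw)-\div(q\otimes v).
\]
We estimate $aw$ in $\LL^2B^\sigma$ and $q\otimes v$ in $L^1B^\sigma$ by \eqref{prod}. For small $\delta$, \eqref{heat} gives
\begin{equation}\label{low}
\|q\|_{\LL^\infty B^{\sigma-1}}+\|w\|_{\LL^2B^\sigma}\lec\|q_0\|_{B^{\sigma-1}}+\|f\|_{L^1B^{\sigma-1}} .
\end{equation}
The same estimates give existence by contraction, and uniqueness because $L^2B^s\subset\LL^2B^{s-\eta}$. For smoother data we use instead
\[
w_t-\Delta w=(\rho^{-1}-1)\Delta w-v\cdot\na w+\rho^{-1}f .
\]
The mean is controlled by $|\{w\}|=|\{aw\}|\lec\delta\|w\|_1$, so that \eqref{prod} and \eqref{heat} give
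\begin{equation}\label{high}
\|w\|_{L^\infty B^\sigma}+\|w\|_{L^2B^{\sigma+1}}+\|w\|_{L^1B^{\sigma+2}}\lec\|q_0\|_{B^\sigma}+\|f\|_{L^1B^\sigma}.
\end{equation}
Both estimates hold from any initial time.

It remains to bound $w$ in $L^1B^{s+1}$. By Duhamel's principle and linearity we may assume that $f=0$ and that $q_0$ is a single dyadic block, of frequency $2^j$. Let $\tau>0$ and $I_\tau:=(\tau,2\tau)\cap(0,T)$. By \eqref{high} with $\sigma=s$,
\[
\|w\|_{L^1(I_\tau;B^{s+1})}\lec\tau^{1/2}\|q_0\|_{B^s}.
\]
By \eqref{low} there is $t_1\in(\tau/2,\tau)$ with $\|w(t_1)\|_{B^{s-\eta}}\lec\tau^{-1/2}\|q_0\|_{B^{s-1-\eta}}$. We apply \eqref{high} from $t_1$ with $\sigma=s-\eta$. By interpolation this bounds $w$ in $L^{2/(1+\eta)}(I_\tau;B^{s+1})$, and H\"older's inequality yields
\[
\|w\|_{L^1(I_\tau;B^{s+1})}\lec\tau^{-\eta/2}\|q_0\|_{B^{s-1-\eta}} .
\]
Together these give the bound $\min\{(4^j\tau)^{1/2},(4^j\tau)^{-\eta/2}\}\|q_0\|_{B^{s-1}}$, which we sum over dyadic $\tau$.
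\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For a smooth solution on $[0,T]$ we set
\[
\mathcal X:=\|a\|_{\LL^\infty B^s}+\|a\|_{L^1B^{s-2}}+\|m\|_{\LL^\infty B^{s-1}}+\|v\|_{\LL^2B^s}+\|v\|_{L^1B^{s+1}} .
\]

\step{1} We show that $\mathcal X\lec\epsilon+\mathcal X^2$ as long as $\mathcal X\leq\delta$.

\medskip
By interpolation and \eqref{prod}, $\|E\|_{\LL^2B^s}+\|m\|_{\LL^2B^s}+\|m\|_{L^1B^s}\lec\mathcal X$. Let $w:=v-KE$. By \eqref{maxwell} and $E_t=\na K\div m$, the field $w$ solves \eqref{lin} with
\[
f=\div\M(E)-\rho\na K^2\div m-m\cdot\na KE,\qquad q_0=m_0-\rho_0KE(0).
\]
Since $\{m\}=0$ and $\{aKE\}=-\{Ka\,\na Ka\}=0$, we have $\{\rho w\}=0$ at all times. So $q_0$ and $f$ have mean zero. Estimating all products in the algebra $B^s$, we obtain from Lemma~\ref{lem_lin}
\begin{equation}\label{w_est}
\|\rho w\|_{\LL^\infty B^{s-1}}+\|w\|_{\LL^2B^s}+\|w\|_{L^1B^{s+1}}\lec\epsilon+\mathcal X^2+\|m\|_{L^1B^{s-2}} .
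\end{equation}

Next, $\div v=\div w+Ka$. Hence $a_j:=\Delta_ja$ satisfies
\[
\p_ta_j+\div(a_jv)+Ka_j=-\Delta_j(\div w+a\div v)+[v\cdot\na,\Delta_j]a+a_j\div v .
\]
We apply Lemma~\ref{lem_damp}, with $\theta_ja_j=a_j$ and $N_j=\|a_j\|_p$, and sum using \eqref{comm}. This gives
\[
\|a\|_{\LL^\infty B^s}+\|a\|_{L^1B^{s-2}}\lec\epsilon+\|w\|_{L^1B^{s+1}}+\mathcal X^2 .
\]
As $v=w+KE$, it follows that $\mathcal X$ is bounded by the right-hand side of \eqref{w_est}.

To remove the last term there, we write
\[
a_t+\div m=0,\qquad m_t-\Delta m+\na Ka=-\Delta(av)+\div(\M(E)-m\otimes v).
\]
For each $k\in\Z^d\setminus\{0\}$ this is a linear system of ODEs for the $k$-th Fourier coefficients of $(a,m)$, with a source of size $O_k(\mathcal X^2)$ in $L^1(0,T)$. Its eigenvalues are among $-|k|^2$ and the roots of $\lambda^2+|k|^2\lambda+1$, all of which have negative real part. Therefore, for every $J$,
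\[
\|m\|_{L^1B^{s-2}}\leq C_J(\epsilon+\mathcal X^2)+C4^{-J}\|m\|_{L^1B^s}.
\]
The claim follows on fixing $J$ large.

\step{2} We prove existence and convergence.

\medskip
Let $(\rho^n,v^n)$ be the smooth solution with data $\sum_{j\leq n}\Delta_j(a_0,m_0)$. By Step 1 and continuity, $\mathcal X\lec\epsilon$ on its interval of existence. If that interval were finite, \eqref{high} with $w=v^n$ and $f=\rho^nE^n$ would give $v^n\in L^1B^{s+2}\subset L^1W^{2,\infty}$, contrary to Lemma~\ref{lem_cont}. So these solutions are global.

The sequence $(a^n,m^n)$ is bounded in $L^\infty B^s\times L^2B^s$. Interpolating with $m^n\in L^\infty B^{s-1}$, we find that $m^n$ and $v^n$ are bounded in $L^rL^2$ for some $r>2$. Hence $\p_t(a^n,m^n)$ is bounded in $L^{r/2}_{loc}W^{-2,1}$. By the Aubin--Lions lemma a subsequence converges in $L^2_{loc}L^2$, and locally uniformly in time as distributions. The limit solves \eqref{sys}, attains the data, and satisfies $\mathcal X\lec\epsilon$. The equation gives $\|m_t\|_{L^1B^{s-1}}\lec\epsilon$.

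Each block $\Delta_j(a,m)$ belongs to $W^{1,1}((0,\infty);L^p)$, so it is continuous and tends to $0$ as $t\to\infty$. The $\LL^\infty$ bounds allow us to sum over $j$, which gives the continuity and the convergence.

\step{3} We prove uniqueness.

\medskip
By embedding we may increase $p$, and so assume that $s<1$. As the constructed density stays close to $1$, it is enough to work on a short interval $[0,T]$. Let $(\rho_i,v_i)$, $i=1,2$, be two solutions, and let $X_i$ be their flows. Put
\[
u_i:=v_i\circ X_i,\qquad J_i:=\det\na X_i,\qquad\mathsf B_i:=J_i(\na X_i)^{-1}(\na X_i)^{-T}.
\]
Bi-Lipschitz changes of variables preserve $B^s$. So $u_i\in L^2B^s$, and both $\|\na u_i\|_{L^1B^s}$ and $\|\na X_i-I\|_{L^\infty B^s}$ tend to $0$ with $T$. In these coordinates $J_i\,\rho_i\circ X_i=\rho_0$ and
\[
\p_t(\rho_0u_i)-\div(\mathsf B_i\na u_i)=\rho_0\,E_i\circ X_i .
\]
The initial value of $\rho_0u_i$ is $m_0$. Indeed $\int\rho_0u_i(t)\varphi=\langle m_i(t),\varphi\circ X_i(t)^{-1}\rangle$ for smooth $\varphi$, the equation gives $m_i\in C([0,T];B^{s-1})$, and $\varphi\circ X_i(t)^{-1}\to\varphi$ in $W^{1,\infty}\subset(B^{s-1})'$ as $t\to0$.

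Let $u:=u_1-u_2$ and $D:=\|\na u\|_{L^1B^s}$. Then $\|(J_1-J_2,\mathsf B_1-\mathsf B_2)\|_{L^\infty B^s}\lec D$. Also $E_i\circ X_i=-(\na X_i)^{-T}\na\psi_i$, where $-\div(\mathsf B_i\na\psi_i)=\rho_0-J_i$. Treating $\mathsf B_i-I$ as a perturbation, we get $\|E_1\circ X_1-E_2\circ X_2\|_{L^\infty B^s}\lec D$. Finally $\rho_0u$ vanishes initially, and
\[
\p_t(\rho_0u)-\Delta u=\div\big((\mathsf B_1-I)\na u+(\mathsf B_1-\mathsf B_2)\na u_2\big)+\rho_0(E_1\circ X_1-E_2\circ X_2).
\]
The right-hand side has mean zero, because $\{\rho_iE_i\}=0$. Lemma~\ref{lem_lin} with $(\rho,v)=(\rho_0,0)$ gives $\|u\|_{L^1B^{s+1}}\leq o(1)D$ as $T\to0$. Thus $u=0$ for small $T$, and the two solutions coincide.
\end{proof}

\section{The quasi-static system under a prescribed strain}\label{sec_strain}

It suffices to prove Theorem~\ref{thm_inst} for $d=2$, since one can take data that depend only on $(x_1,x_2)$. \emph{From now on we assume that the theorem fails for $d=2$ and some $Y,\epsilon,M$.} As $\|\cdot\|_\infty\leq\|\cdot\|_Y$, Lemma~\ref{lem_cont} shows that all smooth data with $\|a_0\|_Y\leq\epsilon$ and $v_0=0$ give global smooth solutions with $\|a(t)\|_Y\leq M$.

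We pass to $\R^2$, where $\|f\|_Y$ means $\|f\|_\infty$ or $\sum_{j\in\Z}\|\Delta_jf\|_\infty$, respectively. In both cases
\begin{equation}\label{Yint}
\|\div F\|_Y\lec\|F\|_\infty^{1/2}\|\na\div F\|_\infty^{1/2}.
\end{equation}
We call $a_0\in C_c^\infty(\R^2)$ \emph{admissible} if it is even in each variable, $\int a_0=0$ and $\|a_0\|_Y<\epsilon$.

Let $H:=\operatorname{diag}(1,-1)$, and let $L\colon[0,T]\to\R$ be Lipschitz with $L(0)=0$. An \emph{$L$-solution} with datum $a_0\in L^2\cap\dot H^{-1}$ is a weak solution on $(0,T)\times\R^2$ of
\begin{equation}\label{qs}
\rho_t+\div\big(\rho(v+L'Hx)\big)=0,\qquad-\Delta v=\rho E,\qquad\rho(0)=1+a_0,
\end{equation}
such that
\[
\|a(t)\|_\infty,\ \|a(t)\|_Y\leq M\ \text{ for a.e. }t,\qquad E\in L^\infty L^2,\qquad\na v\in L^2L^2 .
\]
We also require that $\rho$ be even in each variable, and that $v_i$ be odd in $x_i$ and even in the other variable. The first equation says that $\rho(t,e^{LH}y)$ solves the continuity equation with velocity $e^{-LH}v(t,e^{LH}y)$ and datum $1+a_0$. In this form the definition applies to step functions $L$ as well. At a jump of height $h$ the density is composed with $e^{-hH}$, and a jump at $t=0$ is allowed.

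We need three properties of such solutions.

\smallskip
\emph{Regularity.} Splitting into low and high frequencies gives
\begin{equation}\label{reg}
\|E\|_\infty\lec\|a\|_\infty+\|E\|_{L^2+L^\infty},\qquad\|\na v\|_{C^{1/2}}\lec\|\rho E\|_\infty+\|\na v\|_{L^2+L^\infty}.
\end{equation}
So $v$ has a bi-Lipschitz flow, which fixes the origin, and $a\in L^\infty L^2$.

\smallskip
\emph{Energy.} Suppose that $f\in L^\infty L^2$, $F:=-\na Kf\in L^\infty L^2$, and
\[
f_t+\div(fw)+\div u=\div h,\qquad-\Delta u=F+\div\mathsf N,
\]
where $\na w\in L^1L^\infty$ and $\na u,h,\mathsf N\in L^2L^2$. Then $Kf\in L^2L^2$ by the second equation, and testing by $Kf$ and $u$ gives
\begin{equation}\label{en_id}
\frac12\frac{\d}{\d t}\|F\|_2^2+\|\na u\|_2^2=\int\big(\M(F):\na w-\mathsf N:\na u+F\cdot h\big).
\end{equation}
This is justified by a smooth Fourier cut-off to $1/R\leq|\xi|\leq R$. Its commutator with $w\cdot\na$ is bounded on $L^2$ by $C\|\na w\|_\infty$ and tends to zero strongly as $R\to\infty$. Taking $f=a$ and $\mathsf N=\M(E)$, we see that $L$-solutions satisfy
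\begin{equation}\label{en_bd}
\|E\|_{L^\infty L^2}+\|\na v\|_{L^2L^2}\leq C\|a_0\|_{\dot H^{-1}},
\end{equation}
where $C$ depends only on the total variation of $L$.

\smallskip
\emph{Compactness.} Bounded densities that solve continuity equations with velocities bounded in $L^2H^1_{loc}$ are precompact in $C([0,T];H^{-1}_{loc})$. Their products with weakly convergent sequences in $L^2H^1_{loc}$, such as $v$ and $E$, therefore pass to the limit. In particular, let $L_k\to L$ a.e.\ with bounded total variation, and let the data be bounded in $\dot H^{-1}$ and converge weakly-$*$ in $L^\infty$ to $a_0\in L^2$. Then a subsequence of any corresponding $L_k$-solutions converges to an $L$-solution with datum $a_0$. By \eqref{reg}, the quantity
\[
\mathcal G:=-\int_0^T\div v(t,0)\,\d t
\]
converges along this subsequence.

\begin{lemma}\label{lem_zero}
For every admissible $a_0$ and every $T>0$ there is a $0$-solution.
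\end{lemma}

\begin{proof}
Let $\ell=2^{-k}$, and solve \eqref{sys} with $v_0=0$ and the periodized density $1+a_0(x/\ell)$. As $k\to\infty$ the $Y$ norm of this perturbation tends to $\|a_0\|_Y<\epsilon$. For the Besov norm this follows by dominated convergence, since $a_0$ is the divergence of a field in $C_c^\infty$. Thus the solution is global, and it is symmetric by uniqueness. The functions $\rho(\ell^{-2}t,\ell x)$ and $\ell^{-3}v(\ell^{-2}t,\ell x)$, which we again call $\rho$ and $v$, solve the continuity equation and
\[
\ell^4\big(\p_t(\rho v)+\div(\rho v\otimes v)\big)-\Delta v=\rho E
\]
on the torus of side $2\pi/\ell$. By \eqref{energy}, the quantities $\ell^4\int\rho|v|^2$, $\|E\|_2$ and $\|\na v\|_{L^2L^2}$ are bounded uniformly in $\ell$ and $t$. As $v$ is odd, it is bounded in $L^2H^1_{loc}$. The inertial terms therefore tend to zero, and we conclude by compactness.
\end{proof}

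We now describe the strains that a small oscillation can generate. A \emph{profile} is a smooth function $\beta(\sigma,z)$ on $[0,1]\times\R$ that vanishes for $\sigma$ near $0$ and $1$, and is independent of $z$ for large $|z|$. Let
\[
\kappa(z):=c_0(\sech z-2\sech^3z),\qquad\Gamma_\beta(\sigma,l):=e^{2l}\int_\R\kappa(z)\beta(\sigma,z+2l)^2\,\d z,
\]
where $c_0\neq0$ is an absolute constant that arises in Step 1 below. We call $L$ \emph{attainable} if $L=\mathcal L(\cdot,1)$, where, for some profile $\beta$, the smooth function $\mathcal L$ solves
\begin{equation}\label{model}
\p_t\mathcal L(t,\sigma)=\int_0^\sigma\Gamma_\beta(\sigma',\mathcal L(t,\sigma'))\,\d\sigma',\qquad\mathcal L(0,\sigma)=0,\qquad(t,\sigma)\in[0,T]\times[0,1].
\end{equation}

\begin{lemma}\label{lem_att}
Every smooth $L$ with $L(0)=0$ and $L'>0$ on $[0,T]$ is a $C^1$ limit of attainable functions.
\end{lemma}

\begin{proof}
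Let $\mathcal L_0:=2\sigma t$ for $\sigma\leq1/2$, and $\mathcal L_0:=(2-2\sigma)t+(2\sigma-1)L(t)$ for $\sigma\geq1/2$. Then $\mathcal L_0$ solves \eqref{model} with a function $\Gamma_0$ in place of $\Gamma_\beta$. Namely, $\Gamma_0:=2$ for $\sigma<1/2$, while for $\sigma>1/2$ we put $\Gamma_0(\sigma,\mathcal L_0(t,\sigma)):=2L'(t)-2$ and extend by constants in $l$. This function is bounded, continuous for $\sigma\neq1/2$, and uniformly Lipschitz in $l$. By Gronwall's inequality it suffices to approximate $\Gamma_0$ by functions $\Gamma_\beta$ in $L^1((0,1);C[-R,R])$, where $R:=L(T)+T+1$.

The functions $l\mapsto\int\kappa(z)g(z+2l)\,\d z$, $g\in C_c^\infty(\R)$, are dense in $C[-R,R]$. Indeed, a measure $\nu$ on $[-R,R]$ that annihilates them satisfies $\int\kappa(z-2l)\,\d\nu(l)=0$ for all $z$. So the entire function $\hat\nu$ vanishes on an interval, and $\nu=0$. Using a partition of unity in $\sigma$, we obtain the approximation with some smooth, compactly supported $g(\sigma,z)$ in place of $\beta^2$. Since $\int\kappa=0$, we may add a large constant to $g$. We then take $\beta:=\chi(\sigma)\sqrt g$, where $\chi$ cuts off small neighbourhoods of $0$ and $1$.
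\end{proof}

\begin{prop}[Prescribing the strain]\label{prop_strain}
For every admissible $a_0$ and every nonnegative, nondecreasing step function $L$ on $[0,T]$ there is an $L$-solution.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_att} and compactness it suffices to construct an $L$-solution for attainable $L$. Fix $\beta$ and $\mathcal L$. Below $n\to\infty$, and constants may depend on $M,T,a_0,\beta,\mathcal L$, but not on $n$. Let
\[
\lambda:=n^{-1/4},\qquad r:=n^{1/8},\qquad z(x):=\log|x_2/x_1|,
\]
and let $\sigma(x)$ be $2-n^{-1}\log|x|$ truncated to $[0,1]$. We set
\[
l(t,x):=\mathcal L(t,\sigma(x)),\qquad S:=\p_tl\,H,\qquad\omega(t,x):=e^{l}\beta(\sigma(x),z(x)+2l).
\]
The function $\omega$ is smooth and supported in $\{e^n\leq|x|\leq e^{2n}\}$, and $|\p_t^i\na^k\omega|\lec_{i,k}|x|^{-k}$. Our oscillation is
\[
b_n:=\div F_0,\qquad F_0:=-\na\psi_0,\qquad\psi_0:=\sqrt{2/n}\,\lambda\,\omega(0,x)\cos(x_1/\lambda).
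\]
We have $\|F_0\|_\infty\lec n^{-1/2}$ and $\|\na b_n\|_\infty\lec1$, so $\|b_n\|_Y\to0$ by \eqref{Yint}. For large $n$, Lemma~\ref{lem_zero} thus provides a $0$-solution $(\rho,v)$ with datum $a_0+b_n$. We will show that $b_n$ disappears in the limit and leaves behind the velocity $L'Hx$.

\step{1} We compute the flow driven by the expected mean stress.

\medskip
Let $\M_*:=n^{-1}\omega^2\M(e_1)$, and let $v_*$ solve the Stokes system $-\Delta v_*+\na\pi=\div\M_*$, $\div v_*=0$. We claim that
\begin{equation}\label{stokes}
\|\na v_*-S\|_\infty\lec1/n .
\end{equation}
The matrix $\na v_*$ is a Calder\'on--Zygmund operator applied to $\omega^2/n$. The entry $\p_1v_{*1}=-\p_2v_{*2}$ has symbol $-\xi_1^2\xi_2^2/|\xi|^4$, which is $(\cos4\theta-1)/8$ in polar coordinates. Its kernel is therefore $\frac12c_0|x|^{-2}\cos4\theta$, with some $c_0\neq0$, plus a multiple of the Dirac mass. The off-diagonal kernels are odd in $x_1$.

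Since $|\omega|+|x||\na\omega|\lec1$, the region $\{|x'|\leq2|x|\}$ contributes $O(1/n)$ to $\na v_*(x)$. In the remaining region we may replace the kernel at $x-x'$ by its value at $x'$, with an error $O(1/n)$. The off-diagonal integrals then vanish, because $\omega$ is even in $x_1$. In the diagonal ones we use
\[
\frac{\d|x'|}{n|x'|}=|\d\sigma|,\qquad|\d\theta|=\tfrac12\sech z\,|\d z|,\qquad\cos4\theta=1-2\sech^2z .
\]
Up to $O(1/n)$ we obtain the right-hand side of \eqref{model} at $\sigma(x)$, which proves \eqref{stokes}.

\step{2} We separate the oscillation from the rest of the solution.

\medskip
Let $\bar a$, $\bar E:=-\na K\bar a$ and $\bar v$ solve
\begin{equation}\label{aux}
\bar a_t+\div(\bar av)+\div\bar v=0,\qquad-\Delta\bar v=\bar E+\div\M(\bar E),\qquad\bar a(0)=b_n,
\end{equation}
with $\na\bar v\in L^2L^2$ and $\bar v(t,0)=0$. Note that $\bar a$ is transported by the full velocity $v$. Equivalently,
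\begin{equation}\label{aux2}
\bar a_t+\div(\bar av)+K\bar a=-K\div\div\M(\bar E).
\end{equation}
For the linear operator on the left, testing by $K\bar a$ controls $\bar E$ in $L^\infty L^2$ and $K\bar a$ in $L^2L^2$. The transport estimate then controls $\bar a$ in $L^\infty(L^2\cap L^4)$. A contraction argument in these norms gives a unique, symmetric, local solution. It persists as long as $\|\bar E\|_\infty$, which is continuous in time, stays bounded. Set
\[
\mathcal E(t):=\|\na\bar v-S\|_{L^2(0,t;L^\infty)} .
\]
We work on the maximal subinterval $[0,T_n]$ of $[0,T]$ on which
\begin{equation}\label{boot}
\|\bar E\|_\infty\leq n^{-2/5},\qquad\mathcal E\leq1 .
\end{equation}

Let $G:=E-\bar E$ and $u:=v-\bar v$. We apply \eqref{en_id} with $f=a-\bar a$, $w=v$, $h=0$ and $\mathsf N=\M(E)-\M(\bar E)$. The cubic terms in $(G,u)$ cancel, and
\[
\frac12\frac{\d}{\d t}\|G\|_2^2+\|\na u\|_2^2\lec\|\na\bar v\|_\infty\|G\|_2^2+\|\bar E\|_\infty\|G\|_2\|\na u\|_2 .
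\]
Since $f(0)=a_0$, this and \eqref{reg} give
\begin{equation}\label{core}
\|G\|_{L^\infty L^2}+\|\na u\|_{L^2(L^2\cap L^\infty)}+\|\na v\|_{L^2C^{1/2}}\lec1 .
\end{equation}
For $f=\bar a$ the right-hand side of \eqref{en_id} is $\int\M(\bar E):\na u$, so that
\begin{equation}\label{crude}
\|\bar E\|_2^2\lec\|F_0\|_2^2\lec e^{4n}.
\end{equation}

\step{3} We describe the flow.

\medskip
Let $\|g\|_*:=\sup_xr^{-1}\|g\|_{L^2(B(x,r))}$, and write $O_*$ for errors measured in this norm. Let $\vartheta=\vartheta(t)$ stand for $\mathcal E(t)+o(1)$, where $o(1)$ is positive and independent of $t$. Denote by $X$ the flow of $v$, and put $\Phi:=X^{-1}$ and $J:=\det\na X$. By \eqref{core}, $X$ is uniformly bi-Lipschitz and $\na X$ is bounded in $C^{1/2}$. Hence composition with $X^{\pm1}$ is bounded for $\|\cdot\|_*$, and it changes $\sigma(x)$ by $O(1/n)$.

In $\p_t\na X=(\na v\circ X)\na X$ we write $\na v=S+(\na\bar v-S)+\na u$ and use $\|\na u\|_*\leq\|\na u\|_2/r$. Gronwall's inequality gives
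\begin{equation}\label{flow}
\na X=e^{lH}+O_*(\vartheta),\qquad\na\Phi=e^{-lH}+O_*(\vartheta).
\end{equation}
Integrating $\na\bar v$ along rays and applying Morrey's inequality to $u$, we also get
\[
|v-Sx|\lec(\|\na\bar v-S\|_\infty+1/n)|x|+\|\na u\|_4|x|^{1/2}.
\]
So $|\Phi-e^{-lH}x|\lec\vartheta|x|$ for $|x|\geq e^{n/2}$, and consequently $\omega(0,\Phi)=e^{-l}\omega+O(\vartheta)$ everywhere.

The solution of $\hat a_t+\div(\hat av)=0$, $\hat a(0)=b_n$, is $\hat a=\div F$, where $F:=(J^{-1}\na X\,F_0)\circ\Phi$. Thus $\|F\|_\infty\lec n^{-1/2}$, $\|\hat a\|_\infty\lec1$, and
\begin{equation}\label{F}
F=\sqrt{2/n}\,\omega\sin(\Phi_1/\lambda)e_1+O_*(n^{-1/2}\vartheta).
\end{equation}
If $k_j$ is the kernel of $\Delta_j$, then $\Delta_jF(x)=\int k_j(x-X(y))\na X(y)F_0(y)\,\d y$. The shift $y\mapsto y+\pi\lambda e_1$ reverses the sign of $F_0$, up to $O(n^{-1/2}\lambda)$. Averaging the integral with its shifted version and using the H\"older bound on $\na X$, we obtain
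\begin{equation}\label{Fosc}
\|\Delta_jF\|_\infty\lec n^{-1/2}(\lambda^{1/2}+2^j\lambda).
\end{equation}

\step{4} We show that
\begin{gather}
\|\bar E\|_\infty\lec n^{-1/2}\log n,\qquad\|\bar E\|_{C^{1/2}}\lec1,\label{E1}\\
\bar E=\sqrt{2/n}\,\omega\sin(\Phi_1/\lambda)e_1+O_*(n^{-1/2}\vartheta).\label{E2}
\end{gather}

The difference $g:=\bar a-\hat a$ vanishes initially and solves
\[
g_t+\div(gv)+Kg=-K\div F-K\div\div\M(\bar E).
\]
Its norm $\|g\|_{-1/2}$ is finite, because $g\in L^4$. By Lemma~\ref{lem_damp},
\[
\|g(t)\|_{-1/2}\lec\int_0^t\|\na v\|_\infty\|g\|_{-1/2}+\sup_{j,\,\tau\leq t}2^{-j/2}\min(1,4^j)\big(2^{-j}\|\Delta_jF\|_\infty+\|\bar E\|_\infty^2\big).
\]
By \eqref{Fosc}, \eqref{boot} and Gronwall's inequality, $\|g\|_{-1/2}\lec n^{-1/2}\lambda^{1/2}+n^{-4/5}\lec n^{-5/8}$.

Next we apply Lemma~\ref{lem_damp} to \eqref{aux2} with $N_j=2^j\|\bar E\|_\infty$. Using the Cauchy--Schwarz inequality in time, we get $\|\Delta_j\bar a\|_\infty\lec4^jn^{-2/5}$ for $j\leq0$. Let $P:=\sum_{2^j>1/r}\Delta_j$ and $\mathcal Q:=-\na K\div$. The last two bounds give
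\begin{equation}\label{EPQ}
\|\bar E-P\mathcal QF\|_\infty\leq\|(I-P)\bar E\|_\infty+\|P\na Kg\|_\infty\lec r^{-1}n^{-2/5}+r^{1/2}n^{-5/8}=o(n^{-1/2}).
\end{equation}
Since $\|\Delta_j\mathcal QF\|_\infty\lec\min(n^{-1/2},2^{-j})$ and $\|\Delta_j\na Kg\|_\infty\lec2^{-j/2}$, the estimates \eqref{E1} follow.

For \eqref{E2}, let $\psi:=\sqrt{2/n}\,\lambda e^l\omega\cos(\Phi_1/\lambda)$. By \eqref{flow} and \eqref{F}, $F=-\na\psi+O_*(n^{-1/2}\vartheta)$. The operator $P\mathcal Q$ is bounded for $\|\cdot\|_*$, because it is bounded on $L^2$ and its kernel is $O(r|x|^{-3})$ for $|x|\geq r$. Moreover $P\mathcal Q\na\psi=P\na\psi=\na\psi+O(\|\psi\|_\infty/r)$. Hence $P\mathcal QF=F+O_*(n^{-1/2}\vartheta)$, and \eqref{E2} follows from \eqref{EPQ} and \eqref{F}.

\step{5} We show that $\mathcal E\to0$ and pass to the limit.

\medskip
The high frequencies are negligible. Indeed, by \eqref{aux}, \eqref{boot} and \eqref{E1},
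\[
\|P\na\bar v\|_\infty\lec\sum_{2^j>1/r}\left(2^{-j}n^{-2/5}+\min(n^{-4/5},2^{-j/2})\right)=o(1),
\]
and $\|P\na v_*\|_\infty\lec r\|\na\M_*\|_\infty=o(1)$.

Now let $2^j\leq1/r$ and $\mathsf D:=\M(\bar E)-\M_*$. By \eqref{E2},
\[
\mathsf D=-n^{-1}\omega^2\cos(2\Phi_1/\lambda)\M(e_1)+\mathsf D',
\]
where the average of $|\mathsf D'|$ over any ball of radius $r$ is $O(\vartheta/n)$. By \eqref{flow},
\[
\omega^2\cos(2\Phi_1/\lambda)=\tfrac\lambda2\,\p_1\big(e^l\omega^2\sin(2\Phi_1/\lambda)\big)+O_*(\vartheta).
\]
Hence $\|\Delta_j\mathsf D\|_\infty\lec\vartheta/n$. We use this bound for the $O(n)$ indices with $e^{-3n}\leq2^j\leq1/r$. For the lower ones we use $\|\Delta_j\mathsf D\|_\infty\lec4^j\|\mathsf D\|_1\lec4^je^{4n}$, which follows from \eqref{crude}. We obtain
\begin{equation}\label{D}
\sum_{2^j\leq1/r}\|\Delta_j\mathsf D\|_{L^2(0,t;L^\infty)}\lec\|\mathcal E\|_{L^2(0,t)}+o(1).
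\end{equation}

Let $a_*:=-\div\div\M_*$ and $f:=\bar a-a_*=\div(\bar E+\div\M_*)$. The Stokes pressure is $\pi=Ka_*$, so that
\[
\|\Delta_j\na(\bar v-v_*)\|_\infty\lec\|\Delta_jKf\|_\infty+\|\Delta_j\mathsf D\|_\infty .
\]
By \eqref{aux2},
\[
f_t+\div(fv)+Kf=-K\div\div\mathsf D+\div(\div\p_t\M_*-a_*v).
\]
Here $|\div\p_t\M_*|+|a_*v|\lec1+\|\na v\|_\infty$ and $\|\Delta_jf(0)\|_\infty\lec4^j$. Lemma~\ref{lem_damp} with $N_j\lec2^j$, and Young's inequality in time, yield
\[
\|\Delta_jKf\|_{L^2(0,t;L^\infty)}\lec2^j+\|\Delta_j\mathsf D\|_{L^2(0,t;L^\infty)} .
\]
Summing over $j$ and using \eqref{D} and \eqref{stokes}, we arrive at $\mathcal E(t)\lec\|\mathcal E\|_{L^2(0,t)}+o(1)$. By Gronwall's inequality $\mathcal E=o(1)$. Together with \eqref{E1} this strictly improves \eqref{boot}, so $T_n=T$ for large $n$.

On any compact set we have $S=L'H$ for large $n$. Hence $\bar v\to L'Hx$ in $L^2W^{1,\infty}_{loc}$, while $\bar E\to0$ uniformly. By \eqref{core} and compactness, $(\rho,u,G)$ converges weakly along a subsequence. We can pass to the limit in the continuity equation and in $-\Delta u=\rho E-\bar E-\div\M(\bar E)$. The limit of $(\rho,u)$ is an $L$-solution with datum $a_0$.
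\end{proof}

\section{Proof of Theorem~\ref{thm_inst}}\label{sec_inst}

We derive a contradiction from Proposition~\ref{prop_strain}. Let $A_\Lambda:=\operatorname{diag}(\Lambda,1/\Lambda)$, $\Lambda\geq1$.

\begin{proof}[Proof for $Y=B^0_{\infty,1}$]
We take $L\equiv\log\Lambda$ and let $t\to0$. By weak continuity in time, $\|a_0\circ A_\Lambda^{-1}\|_Y\leq M$ for every admissible $a_0$. Let $\chi,\phi\in C_c^\infty(\R)$ be even, with $\chi(0)=1$ and $|\phi|\leq1$, and let
\[
a_0:=c\,\phi(x_2)\,\p_1\big(N^{-1}\chi(x_1)\sin Nx_1\big),\qquad N:=1+\|\phi'\|_\infty .
\]
By \eqref{Yint}, $a_0$ is admissible for some $c>0$ that does not depend on $\phi$. The norm of $Y$ is invariant under dyadic dilations, so $\|a_0(x_1/\Lambda^2,x_2)\|_Y\leq M$ for dyadic $\Lambda$. Letting $\Lambda\to\infty$ gives $c\sum_j\|\Delta_j\phi\|_\infty\leq M$. This is false when $\phi$ is a sufficiently fine mollification of $1_{[-1,1]}$.
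\end{proof}

\begin{proof}[Proof for $Y=L^\infty$]
For $V\in\R$ consider the following statement.
\begin{itemize}
\item[$(P_V)$] For every admissible $a_0$, every $T>0$, and every nonnegative, nondecreasing step function $L$ on $[0,T]$, there is an $L$-solution with $\mathcal G\leq V$.
\end{itemize}
The density of such a solution is continuous in $x$, and $\rho(T,0)=(1+a_0(0))e^{\mathcal G}$. Hence Proposition~\ref{prop_strain} gives $(P_V)$ with $V=\log(2M+2)$. On the other hand $(P_V)$ fails for $V<0$, since $a_0=0$ forces $v=0$ by \eqref{en_bd}. It thus suffices to find $c>0$ such that $(P_V)$ implies $(P_{V-c})$ for every $V$.

\step{1} We find a radial solution that compresses the origin.

\medskip
Let $E_0^\circ:=-\zeta(|x|)x\in C_c^\infty$, where $\zeta\geq0$ is nonzero and so small that $a_0^\circ:=\div E_0^\circ$ is admissible. There is a radial $0$-solution $(\rho^\circ,v^\circ)$ with this datum on a short time interval. To see this, replace $-\Delta v$ by $(\nu-\Delta)v$ in \eqref{qs}, with $\nu>0$. The resulting transport equation, whose velocity law is smoothing, has a unique and hence radial local solution. The energy decreases, and \eqref{reg} holds uniformly in $\nu$. Thus $|a|\leq1$ on an interval independent of $\nu$, and we let $\nu\to0$.

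By \eqref{en_id}, the continuity equation and Poincar\'e's inequality,
\[
\frac12\|E^\circ(\tau)-E_0^\circ\|_2^2+\int_0^\tau\|\na v^\circ\|_2^2=\int E_0^\circ\cdot(E_0^\circ-E^\circ(\tau))=\int_0^\tau\!\!\int\rho^\circ v^\circ\cdot E_0^\circ\lec\int_0^\tau\|\na v^\circ\|_2 .
\]
So the left-hand side is $O(\tau)$. By \eqref{maxwell} and \eqref{reg}, as $\tau\to0$ the averages $\tau^{-1}\int_0^\tau v^\circ$ converge in $C^1_{loc}$ to the odd solution of $-\Delta v_0^\circ=\rho_0^\circ E_0^\circ$ with $\na v_0^\circ\in L^2$. As $v_0^\circ$ is radial, $\Delta v_0^\circ=\na\div v_0^\circ$. Therefore $\div v_0^\circ(0)=-\int_0^\infty\rho_0^\circ(R)\zeta(R)R\,\d R<0$. We fix $\tau>0$ such that
\[
c:=-\int_0^\tau\div v^\circ(t,0)\,\d t>0 .
\]

\step{2} We reduce $(P_{V-c})$ to data $a_0=\p_1f$ with $f\in C_c^\infty(\{x_2\neq0\})$.

\medskip
Let $a_0$ be admissible. Let $\chi_k(x_2)\in[0,1]$ be smooth and even, equal to $0$ for $|x_2|\leq1/k$ and to $1$ for $|x_2|\geq2/k$. Let $\eta\in C_c^\infty(\{1<|x_1|<2\})$ be even, with $\int\eta=1$. We put
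\[
a^k(x):=\chi_k(x_2)a_0(x)-k^{-1}\eta(x_1/k)\,h_k(x_2),\qquad h_k(x_2):=\chi_k(x_2)\int a_0\,\d x_1 .
\]
For large $k$ these functions are admissible and have the required form. They converge to $a_0$ weakly-$*$ in $L^\infty$ and are bounded in $L^2$. Since $\int h_k=O(1/k)$,
\[
|\widehat{a^k}(\xi)|\lec|\xi_1|+(|\xi_2|+1/k)\min(1,k|\xi_1|)\lec|\xi| ,
\]
so they are bounded in $\dot H^{-1}$. The reduction follows by compactness.

\step{3} We let the radial solution act first, and then bring in $a_0$.

\medskip
Assume $(P_V)$, let $a_0=\p_1f$ be as in Step 2, and let $L$, $T$ be given. For large $\Lambda$ the functions $a_0^\circ$ and $a_0\circ A_\Lambda$ have disjoint supports, so their sum is admissible. We apply $(P_V)$ on $[0,\tau+T]$ to this sum and to the step function that equals $0$ for $t<\tau$ and $\log\Lambda+L(t-\tau)$ for $t\geq\tau$. Call the resulting solution $(\rho,v)$.

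On $[0,\tau)$ we put $G:=E-E^\circ$ and $u:=v-v^\circ$. Note that $\|G(0)\|_2\leq\|f\|_2/\Lambda$. We apply \eqref{en_id} to $a-a^\circ$, with $w=v$, $h=-a^\circ u$ and $\mathsf N=\M(E)-\M(E^\circ)$. This gives
\[
\frac12\frac{\d}{\d t}\|G\|_2^2+\|\na u\|_2^2\lec\|\na v^\circ\|_\infty\|G\|_2^2+\big(\|E^\circ\|_\infty\|\na u\|_2+\|a^\circ u\|_2\big)\|G\|_2 .
\]
As $u$ is odd, Wirtinger's inequality on circles gives, in polar coordinates,
\[
\frac{\d}{\d R}\int_0^{2\pi}|u|^2\,\d\theta\leq\int_0^{2\pi}\left(|\p_Ru|^2+R^{-2}|u|^2\right)R\,\d\theta\leq\int_0^{2\pi}|\na u|^2R\,\d\theta .
\]
Thus $\int_0^{2\pi}|u|^2\,\d\theta\leq\|\na u\|_2^2$ on every circle. Since $a^\circ$ is radial, $\|a^\circ u\|_2\lec\|a^\circ\|_2\|\na u\|_2$. Hence
\begin{equation}\label{rel}
\|G\|_{L^\infty(0,\tau;L^2)}+\|\na u\|_{L^2(0,\tau;L^2)}\lec1/\Lambda .
\end{equation}
By interpolation with \eqref{reg}, $\na u\to0$ in $L^2(0,\tau;L^\infty)$ as $\Lambda\to\infty$. In particular $-\int_0^\tau\div v(t,0)\,\d t\to c$. Therefore $(\rho,v)(\tau+\cdot)$ is an $L$-solution with
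\[
\text{datum}\quad a^\Lambda:=a(\tau^-)\circ A_\Lambda^{-1}\qquad\text{and}\qquad\mathcal G\leq V-c+o(1).
\]
By compactness it remains to show that $a^\Lambda$ is bounded in $\dot H^{-1}$ and converges weakly-$*$ to $a_0$.

Composition with $A_\Lambda^{-1}$ multiplies the $\dot H^{-1}$ norm by at most $\Lambda$. It preserves the $\dot H^{-1}$ norm of a radial function, because $\int_0^{2\pi}(\Lambda^{-2}\cos^2\theta+\Lambda^2\sin^2\theta)^{-1}\d\theta=2\pi$. So \eqref{rel} gives $\|a^\Lambda\|_{\dot H^{-1}}\leq\|a^\circ(\tau)\|_{\dot H^{-1}}+C$.

As $\|a^\Lambda\|_\infty\leq M$, it suffices to test the convergence against $\varphi\in C_c^\infty(\{x_2\neq0\})$. The function $\varphi_\Lambda:=\varphi\circ A_\Lambda$ is supported in a set of bounded area on which $|x_1|\lec1/\Lambda$ and $|x_2|\sim\Lambda$. Since $v_1=0$ on $\{x_1=0\}$ and $v(t,0)=0$, we have
\[
|v\cdot\na\varphi_\Lambda|\lec\sup_{|x|\gtrsim\Lambda}|\na v^\circ|+\|\na u\|_\infty+\Lambda^{-1/2}\|\na v\|_4 .
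\]
The right-hand side tends to $0$ in $L^1(0,\tau)$. For the first term this follows by dominated convergence, because $\na v^\circ(t)\in L^2\cap C^{1/2}$ vanishes at infinity. Consequently
\[
\int(1+a^\Lambda)\varphi=\int\rho(0)\varphi_\Lambda+\int_0^\tau\!\!\int\rho\,v\cdot\na\varphi_\Lambda\longrightarrow\int(1+a_0)\varphi .
\]
This proves $(P_{V-c})$, and with it the theorem.
\end{proof}

\end{document}
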